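\documentclass[]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\GHC}{\mathrm{GHC}}
\newcommand{\Hv}{H_{\mathrm{van}}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Coniveau and the $K$-order of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Arapura and Kang \cite{AK} proved that the validity of the generalized
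Hodge conjecture (GHC) for a smooth complex projective variety depends
only on its class in the completed Grothendieck ring, and hence is
shared by $K$-equivalent varieties. Now $K$-equivalence is the
symmetric part of a preorder \cite{Wang}: one writes $X\le_K Y$ if the
pullback of $K_X$ to a common resolution is at most that of $K_Y$. We
determine exactly how far their result extends from equivalences to
inequalities. \emph{GHC passes from $Y$ to $X$ for all $X\le_K Y$ of
dimension at most $n$ if and only if GHC is true for all varieties of
dimension at most $n-4$.} The same holds for the ordinary Hodge
conjecture. Thus GHC descends unconditionally through dimension six,
and the Hodge conjecture through dimension seven. The next cases are
equivalent to GHC for threefolds and to the Hodge conjecture for
fourfolds. We also prove the invariance theorem of \cite{AK} with
integer coefficients, and give an inequality along which the Hodge
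conjecture with coefficients in $\Z[1/2]$ does not descend.

For arbitrary birational maps, the Hodge conjecture is known to be
invariant through dimension five \cite{Hu,Teh}. Kawamata's DK
hypothesis \cite[Conjecture 1.2]{Kawamata} predicted that $X\le_K Y$
gives an embedding of derived categories. By \cite{Arapura}, this would
have implied descent of GHC in every dimension. N.~Zhang and S.~Zhang
\cite{ZZ} recently showed that the embedding need not exist in any
dimension $\ge3$. That does not settle the question about cycles.
Indeed, we will see that in dimension three the motive of $X$ is always
a summand of that of $Y$.

One direction of our theorem comes from showing that the integral Chow
motive of $X$ is a summand of $h(Y)\oplus h(W)(-2)$ with $\dim W=n-4$.
For the other, we construct fourfolds $X_0\le_K Y_0$ with an action of
$(\Z/2)^2$ such that a certain character occurs in the cohomology of
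$X_0$ but not in that of $Y_0$. Twisting them by a variety with a free
action produces an inequality in which one isotypic part of that
variety is seen by $X$ alone. The involution $-1$ of a relative
Jacobian lets us move any given cohomology group into this part,
without raising the dimension.

Varieties are defined over $\C$, and are connected unless we say
otherwise. Cohomology has rational coefficients when none are shown. A
map on cohomology is \emph{algebraic} if it is induced by an algebraic
cycle. We write $h(X)$ for the integral Chow motive, with
$h(\PP^1)=\Z\oplus\Z(-1)$. The relation $X\le_K Y$ always refers to
smooth projective varieties. It means that there are birational
morphisms from a smooth projective $Z$ to $X$ and $Y$ for which the
divisor $K_{Z/X}-K_{Z/Y}$ is effective.

\section{Defect groups}

For a polarizable rational Hodge structure $H$, let $\F^pH$ be the
largest sub Hodge structure contained in $F^pH$. For $X$ smooth and
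projective, let $\F^pH^i(X,\Z)$ be the preimage of $\F^pH^i(X)$. Let
$N^pH^i(X,\Z)$ consist of the classes vanishing off a closed subset of
codimension at least $p$. When $p\le0$, both are the whole group. The
\emph{defect groups} are the finitely generated groups
$$D^{i,p}(X)=\F^pH^i(X,\Z)/N^pH^i(X,\Z).$$
The statement $\GHC(H^i(X),p)$ says that $D^{i,p}(X)$ is finite. Up to
sign, the rank of $D^{i,p}(X)$ is the coefficient of $t^iu^p$ in the
filtered Poincar\'e polynomial of the class $(\nu-\lambda)[X]$ of
\cite{AK}. The group $D^{2p,p}(X)$ is that of integral Hodge classes
modulo algebraic ones.

For $0\le c\le\infty$, we say that $\GHC_c$ holds for $X$ if
$\GHC(H^i(X),p)$ holds whenever $i-2p\le c$. So $\GHC_0$ is the Hodge
conjecture and $\GHC_\infty$ is GHC.

The rational form of the following lemma is in \cite{AK2}.

\begin{lemma}\label{lemma:corr}
A cycle $\Phi$ of codimension $\dim X+k$ on $X\times Y$ maps
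$N^pH^i(X,\Z)$ into $N^{p+k}H^{i+2k}(Y,\Z)$, and similarly for $\F$.
\end{lemma}

\begin{proof}
The statement for $\F$ is clear. Let $\alpha$ be supported on a closed
set $Z$ of codimension at least $p$. By Chow's moving lemma, we can
assume that $\Phi$ meets $Z\times Y$ properly. Then
$\pr_X^*\alpha\cup[\Phi]$ is supported on a closed set of dimension at
most $\dim Y-k-p$. So is its pushforward to $Y$.
\end{proof}

Therefore $D^{i,p}$ is an additive functor on integral Chow motives,
with $$D^{i,p}(h(X)(-k))=D^{i-2k,p-k}(X).$$

Let $\M$ be the Grothendieck ring of varieties with the class $\LL$ of
the affine line inverted. Let $\hM$ be its completion for the
filtration in which $F^m\M$ is generated by the classes $[V]\LL^{-j}$
with $\dim V-j\le-m$. The next result is the integral form of the
theorem of \cite{AK}. For the groups $H^i(X,\Z)$ themselves, the
corresponding statement is known \cite{GS,SS}, and the method is the
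same.

\begin{thm}\label{thm:integral}
If smooth projective varieties $X$ and $Y$ have the same class in
$\hM$, then $D^{i,p}(X)\cong D^{i,p}(Y)$ for all $i$ and $p$. In
particular, this holds if they are $K$-equivalent.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the Grothendieck group of finitely generated
Abelian groups with respect to direct sums. It is free on the
indecomposable groups, so groups with the same class are isomorphic.
For a blow up along a smooth center $Z$ with exceptional divisor $E$,
we have $h(\mathrm{Bl}_ZX)\oplus h(Z)\cong h(X)\oplus h(E)$ by
\cite{Manin}. By Bittner's presentation \cite[Theorem 3.1]{Bittner},
the rule $[X]\mapsto[D^{i,p}(X)]$ defines a homomorphism $\delta^{i,p}$
from the Grothendieck group of varieties to $\mathcal A$.

Since $\delta^{i,p}(\LL x)=\delta^{i-2,p-1}(x)$, we can extend it to
$\M$ by $\delta^{i,p}(x\LL^{-j})=\delta^{i+2j,p+j}(x)$. The class of a
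variety of dimension $e$ is a combination of classes of smooth
projective varieties of dimension at most $e$. Hence $\delta^{i,p}$
kills $F^m\M$ when $i>-2m$, and the first statement follows.
$K$-equivalent varieties have the same class in $\hM$ by motivic
integration \cite{DL,AK}.
\end{proof}

Now fix $c$. We call a sub Hodge structure $H\subseteq H^i(X)$
\emph{good} if $\F^pH\subseteq N^pH^i(X)$ whenever $i-2p\le c$.
Polarizable Hodge structures form a semisimple category, so $\F^p$ is
exact. Together with Lemma~\ref{lemma:corr}, this shows that
\emph{substructures, sums and algebraic images of good structures are
good}. We use this without comment. We also recall that $N^1H^i(X)$ is
spanned by the Gysin images of the groups $H^{i-2}(\tilde D)$, where
$\tilde D$ runs over resolutions of divisors in $X$
\cite[8.2.8]{Deligne3}.

\begin{lemma}\label{lemma:lower}
Assume that $\GHC_c$ holds in all dimensions less than $d$. Let $U$ be
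a smooth projective variety.
\begin{enumerate}
\item[1.] $H^j(U)$ is good for $j<d$, and $N^1H^d(U)$ is good.
\item[2.] If $\dim U=d$, then $H^j(U)$ is good for all $j\ne d$.
\item[3.] If $2j<d$ and $j\le\dim U$, the K\"unneth projector $\pi^j$
onto $H^j(U)$ is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, we use induction on $j\le d$, the case $j=0$ being trivial. The
space $N^1H^j(U)$ is good, since it is a sum of Gysin images of groups
$H^{j-2}$. Suppose that $j<d$. We can assume that $\dim U>j$. Let
$\alpha\in\F^pH^j(U)$ with $p\ge1$ and $j-2p\le c$. By hypothesis, the
restriction of $\alpha$ to any smooth linear section of dimension $j$
lies in $N^1$. This restriction map is injective, so
$\alpha\in N^1H^j(U)$ by Lemma~\ref{lemma:spread}. Thus
$\F^pH^j(U)=\F^p(N^1H^j(U))\subseteq N^pH^j(U)$.

If $j>d=\dim U$, then $H^j(U)$ is the Gysin image of the cohomology of
a hyperplane section. This gives 2.

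For 3, let $\ell$ be an ample class. By the hard Lefschetz theorem,
$\pi^j=(\ell^{\dim U-j}\otimes1)\cup\xi$ for a Hodge class
$\xi\in H^j(U)\otimes H^j(U)$. As $2j<d$, the class $\xi$ is algebraic
by 1.
\end{proof}

\section{The motive of a $K$-inequality}

The argument of this section is in the spirit of the decomposition of
the diagonal of Bloch and Srinivas \cite{BS}.

\begin{thm}\label{thm:summand}
Let $X\le_K Y$ have dimension $n$. There is a smooth projective $W$ of
pure dimension $n-4$, possibly disconnected or empty, such that $h(X)$
is a direct summand of $h(Y)\oplus h(W)(-2)$. Consequently
$D^{i,p}(X)$ is a direct summand of $D^{i,p}(Y)\oplus D^{i-4,p-2}(W)$.
\end{thm}

\begin{proof}
A prime divisor on a common resolution $Z$ which is exceptional over
$Y$ has positive coefficient in $K_{Z/Y}$, and hence in $K_{Z/X}$. So
it is exceptional over $X$. It follows that there is a closed set
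$B\subset X$ of codimension at least two such that $X-B$ maps
isomorphically onto an open subset of $Y$.

Let $\Phi\subset X\times Y$ be the closure of the graph. If $(x,y)$
and $(x',y)$ lie in $\Phi$ and one of $x,x'$ is outside $B$, then
$x=x'$. Therefore, by refined intersection theory,
$${}^t\Phi\circ\Phi=1+\epsilon$$
in $\mathrm{End}(h(X))$, where $\epsilon$ is an $n$-cycle supported on
$B\times B$.

Choose a smooth projective $\tilde B$ of pure dimension $n-2$ and a map
$j:\tilde B\to B\subset X$ such that every point of the scheme $B$
lifts with the same residue field. To get it, resolve $B$, then resolve
the locus over which this is not an isomorphism, and so on. Then
multiply the components by projective spaces. The map
$\tilde B\times\tilde B\to B\times B$ has the same lifting property, so
it is surjective on Chow groups \cite[Lemma 18.3]{Fulton}. Hence
$\epsilon=j_*\circ\tilde\epsilon\circ j^*$ for some
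$\tilde\epsilon:h(\tilde B)\to h(\tilde B)(-2)$, and
$$\epsilon^2=j_*\circ\tilde\epsilon\circ(j^*\circ j_*)\circ
\tilde\epsilon\circ j^*.$$
The morphism $j^*\circ j_*:h(\tilde B)(-2)\to h(\tilde B)$ is a cycle of
dimension $2(n-2)-n=n-4$ on $\tilde B\times\tilde B$. It factors
through $h(W)(-2)$, where $W$ is the disjoint union of resolutions of
its components. Thus
$$1=(1-\epsilon)\circ{}^t\Phi\circ\Phi+\epsilon^2$$
factors through $h(Y)\oplus h(W)(-2)$.
\end{proof}

\section{A pair of fourfolds}

If $v$ is a valuation of a function field and $D$ is a Cartier divisor
on a projective model, $v(D)$ denotes the value of a local equation of
$D$ at the center of $v$. Canonical divisors of birational varieties
are taken to be divisors of the same rational form. Then $X\le_K Y$ if
and only if $v(K_X)\le v(K_Y)$ for all divisorial $v$. We write
$x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

Let $D_1,\dots,D_k$ be smooth divisors, not necessarily connected or
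distinct, on a smooth projective variety $M$. Let $t$ be a coordinate
on $\PP^1$. Blow up $M\times\PP^1$ along $D_1\times0$. The strict
transform of $M\times0$ is again a copy of $M$. Blow up $D_2$ inside
it, and continue. We call this the \emph{tower $(D_1,\dots,D_k)$ at
$t=0$}. Towers at $t=\infty$ are defined in the same way. If $E_j$ is
the total transform of the $j$th exceptional divisor, the tower adds
$E_1+\dots+E_k$ to the canonical divisor.

\begin{lemma}\label{lemma:tower}
For a tower at $t=0$,
$$v(E_1+\dots+E_j)=\min\bigl(v(t)^+,\ v(D_1)+\dots+v(D_j)\bigr).$$
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the strict transform of $M\times0$ after $j$ steps.
The $j$th center is the intersection of $\Sigma_{j-1}$ with the
preimage of $D_j$. So $v(E_j)=\min(v(\Sigma_{j-1}),v(D_j))$. We also
have $v(\Sigma_j)=v(\Sigma_{j-1})-v(E_j)$ and $v(\Sigma_0)=v(t)^+$. Now
use induction on $j$.
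\end{proof}

Let $B=\PP^1\times\PP^1$, with coordinates $z_1,z_2$. The smooth
rational curves
$$A=\{z_2=z_1\},\qquad C=\{z_2=-z_1\}$$
meet transversally at $(0,0)$ and $(\infty,\infty)$. The function
$\varphi=(z_2-z_1)/(z_2+z_1)$ has divisor $A-C$. Let $P$ and $P'$ be
two copies of $B\times\PP^1$, with fibre coordinates $w$ and $w'$. We
identify their function fields by $w'=w\varphi$. Define threefolds $S$
and $S'$ as follows.
\begin{itemize}
\item $S\to P$ is the tower $(A,C)$ at $w=0$, together with the tower
$(C,A)$ at $w=\infty$.
\item $S'\to P'$ is the tower $(A,A)$ at $w'=0$, together with the
tower $(C,C)$ at $w'=\infty$.
\end{itemize}

Let $G\subset S$ be the union of the total transforms of the first
exceptional divisors of the two towers. In each tower, the second
center meets the first exceptional divisor transversally in two points.
So $G$ is the disjoint union of a ruled surface over $A$ and a ruled
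surface over $C$, each blown up at one point above each point of
$A\cap C$.

Let $\Delta\subset P'$ be the closure of $\{w=1\}$. This is the graph
of $\varphi$, so it is the blow up of $B$ at $A\cap C$. Write
$\varphi=f_A/f_C$, with $f_A,f_C$ local equations of $A,C$. Away from
$w'=\infty$, the equation of $\Delta$ is $f_Cw'-f_A$. The first center
$\{f_A=w'=0\}$ is a divisor in $\Delta$. After it is blown up, the
strict transform of $\Delta$ is disjoint from that of $\{w'=0\}$. The
second center is a divisor in the first exceptional divisor. The
picture at $w'=\infty$ is the same. Hence the total transform of
$\Delta$ in $S'$ is
$$F=F_0+F_1+F_2,$$
where $F_0\cong\Delta$, and each of $F_1,F_2$ is the disjoint union of
a ruled surface over $A$ and a ruled surface over $C$. Here $F_i$, for
$i=1,2$, comes from the $i$th steps of the two towers.

The commuting involutions
$$\sigma(z_1,z_2,w)=(z_1,-z_2,1/w),\qquad
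\rho(z_1,z_2,w)=(1/z_1,1/z_2,w)$$
generate a group $\Gamma\cong(\Z/2)^2$. They send $w'$ to $1/w'$ and
$-w'$ respectively, so $\Gamma$ acts on both $P$ and $P'$. On $B$, the
involution $\sigma$ exchanges $A$ with $C$ and fixes the two points of
$A\cap C$. The involution $\rho$ preserves $A$ and $C$ and exchanges
the two points. Therefore $\Gamma$ acts on $S$ and $S'$, preserving
$G,F_0,F_1$ and $F_2$. Let $\chi$ be the character with
$\chi(\sigma)=\chi(\rho)=-1$. Isotypic parts will be indicated by
subscripts.

\begin{lemma}\label{lemma:ineq}
For every valuation $v$, we have $v(K_S)=v(K_{S'})$ and $v(G)\le v(F)$.
\end{lemma}

\begin{proof}
Put $\alpha=v(A)$, $\gamma=v(C)$, $\tau=v(w)$ and
$\tau'=v(w')=\tau+\alpha-\gamma$. For a rational two-form $\omega$ on
$B$, we have $\omega\wedge dw/w=\omega\wedge dw'/w'$. With this form,
$v(K_P)=v(K_B)-|\tau|$ and $v(K_{P'})=v(K_B)-|\tau'|$.
Lemma~\ref{lemma:tower} gives
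\begin{align*}
v(K_S)&=v(K_B)-(\tau-\alpha-\gamma)^+-(-\tau-\alpha-\gamma)^+,\\
v(K_{S'})&=v(K_B)-(\tau'-2\alpha)^+-(-\tau'-2\gamma)^+,
\end{align*}
and these are equal. The same lemma gives
$$v(G)=\min(\tau^+,\alpha)+\min(\tau^-,\gamma).$$
After applying $\sigma$, we can assume that $\tau'\ge0$. Then
$$v(F)=v(f_Cw'-f_A)=\alpha+v(w-1)\ge\alpha-\tau^-.$$
If $\tau\ge0$, then $v(G)\le\alpha\le v(F)$. If $\tau<0$, then
$\tau'\ge0$ gives $v(G)\le\gamma\le\alpha+\tau\le v(F)$.
\end{proof}

Let $X_0\to S\times\PP^1$ be the tower $(G)$ at $t=0$. Let
$Y_0\to S'\times\PP^1$ be the tower $(F_0,F_1,F_2)$ at $t=0$. The group
$\Gamma$ acts on both, fixing $t$.

\begin{lemma}\label{lemma:fourfolds}
We have $X_0\le_K Y_0$, by a $\Gamma$-equivariant birational map. The
integral cohomology of both varieties is torsion free and spanned by
algebraic classes. Moreover,
$$H^*(Y_0)_\chi=0\qquad\text{and}\qquad H^4(X_0)_\chi\ne0.$$
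\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:tower} and~\ref{lemma:ineq},
$$v(K_{Y_0})-v(K_{X_0})=\min(v(t)^+,v(F))-\min(v(t)^+,v(G))\ge0.$$
Both varieties come from $(\PP^1)^4$ by blowing up smooth rational
surfaces, which gives the second assertion.

As a representation, $H^*(Y_0)$ is the sum of $H^*(S'\times\PP^1)$ and
the three spaces $H^*(F_i)$. The involution $\rho$ acts trivially on
$H^*(P')$ and on $H^*(A\sqcup C)$, and hence on $H^*(S'\times\PP^1)$.
It preserves each component of $F_1$ and $F_2$ together with its
ruling, so it acts trivially on their cohomology too. The involution
$\sigma$ acts trivially on $H^*(F_0)$, since it acts trivially on
$H^*(B)$ and fixes the two points blown up. So $\chi$ does not occur.

On the other hand, $\Gamma$ permutes the four exceptional curves of $G$
simply transitively. Therefore $H^2(G)$, which is a summand of
$H^4(X_0)$, contains the regular representation.
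\end{proof}

If $\Gamma$ acts freely on a smooth projective variety $U$, we obtain
an inequality
\begin{equation}\label{eq:twist}
(X_0\times U)/\Gamma\ \le_K\ (Y_0\times U)/\Gamma
\end{equation}
in dimension $\dim U+4$. Indeed, an equivariant common resolution of
$X_0$ and $Y_0$ gives one for the quotients, and relative canonical
divisors can be compared on an \'etale cover.

\section{Jacobians and free actions}

In this section, $V$ is a smooth projective variety of dimension
$a\ge1$. For $g\ge1$, let $\Pi\subseteq H^a(V^g)$ be the sum of the
K\"unneth components in which at least two factors have positive
degree. Thus
$$H^a(V^g)=\Pi\oplus\bigoplus_i\pr_i^*H^a(V).$$

\begin{lemma}\label{lemma:jacobian}
There are a smooth projective variety $V'$ with an involution $\iota$,
an integer $g\ge1$, and an algebraic map $\theta:H^a(V^g)\to H^a(V')$
such that
\begin{enumerate}
\item[1.] $\ker(\theta\circ\pr_1^*)\subseteq N^1H^a(V)$;
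\item[2.] $H^a(V')^\iota\subseteq(1+\iota^*)\theta(\Pi)+N^1H^a(V')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth quasiprojective $U$ with smooth projective
compactification $\bar U$, put $\bar H(U)=H^a(\bar U)/N^1$.
Equivalently, $\bar H(U)$ is the space $W_aH^a(U)$ of \emph{pure}
classes, modulo those vanishing on a dense open set. It is
contravariant by Lemma~\ref{lemma:corr}, and covariant for proper
generically finite maps. It does not change if $U$ is replaced by a
dense open subset or by a vector bundle over $U$.

If $V=\PP^1$, we can take $V'$ to be a point. Otherwise, choose a very
ample $L$ such that any $a$ distinct points impose independent
conditions on its sections, and such that the curves cut out by $a-1$
general sections have genus $g\ge1$. Let $\cS\subseteq H^0(V,L)^{a-1}$
be the open set of tuples cutting out smooth curves. Note that
$\bar H(\cS)=0$. Let $\pi:\cC\to\cS$ be the family of curves, let
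$\cC_j$ be its $j$th fibre power, and let $\phi:\cC_j\to V^j$ be the
natural map.

For $j\le a$, a dense open subset of $\cC_j$ is open in a vector bundle
over the space of $j$ distinct points of $V$. Hence
$\phi^*:\bar H(V^j)\to\bar H(\cC_j)$ is an isomorphism. We claim that
\begin{equation}\label{eq:onto}
\phi^*:\bar H(V^g)\to\bar H(\cC_g)\quad\text{is surjective.}
\end{equation}
Write $R^i=R^i\pi_*\Q$. Since $R\pi_*\Q\cong\bigoplus R^i[-i]$ by
\cite{Deligne1}, the K\"unneth formula gives
$$H^a(\cC_g)=\bigoplus H^{a-i_1-\dots-i_g}
(\cS,R^{i_1}\otimes\dots\otimes R^{i_g}).$$
In a nonzero term, at most $a$ of the $i_k$ are positive. So
$H^a(\cC_g)$ is spanned by pullbacks along the projections to $\cC_j$,
where $j=\min(a,g)$. Morphisms of mixed Hodge structures are strict, so
the same is true for pure classes. This proves \eqref{eq:onto}.

Let $J\to\cS$ be the relative Jacobian, and let $\iota=-1$. Take $V'$
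to be an equivariant smooth projective compactification of $J$. If $e$
is the degree of $L$ on the curves, define $u:\cC\to J$ by
$u(x)=\mO(ex)\otimes L^{-1}$. The sum $u_g:\cC_g\to J$ is proper,
surjective and generically finite. Choose a smooth compactification of
$\cC_g$ mapping to both $V^g$ and $V'$. Pulling back and pushing
forward gives an algebraic map $\theta$, which induces $u_{g*}\phi^*$
on $\bar H$. By \eqref{eq:onto} and the symmetry of $u_g$,
\begin{equation}\label{eq:span}
H^a(V')=\theta(\Pi)+\theta\,\pr_1^*H^a(V)+N^1H^a(V').
\end{equation}

Let $\eta=u_{g*}\pr_1^*:H^a(\cC)\to H^a(J)$ and $\kappa=\deg(u_g)/g$.
We claim that
\begin{equation}\label{eq:sign}
(1+\iota^*)\eta=0\quad\text{and}\quad u^*\eta=\kappa
\qquad\text{on }\bar H(\cC).
\end{equation}
All of these maps are defined over $\cS$, so they respect the Leray
filtrations. The two identities hold on the local system $R^1$. The
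first holds because $\iota^*=-1$ on $H^1$ of a Jacobian. For the
second, write a class in $H^1$ of a fibre of $\cC$ as $u^*\beta$. Then
$u_g^*\beta=\sum_i\pr_i^*u^*\beta$, and pushing forward gives
$\deg(u_g)\beta=g\,\eta(u^*\beta)$.

Now let $\alpha\in H^a(\cC)$ be pure. Subtracting
$e^{-1}c_1(L)\cup\pi^*\pi_*\alpha$, which is pure and generically zero,
we can assume that $\pi_*\alpha=0$. Then $\alpha$ lies in the $(a-1)$st
step of the Leray filtration. So $(1+\iota^*)\eta\alpha$ and
$u^*\eta\alpha-\kappa\alpha$ lie in the $a$th step, which means that
they are pulled back from $\cS$. By strictness they are pulled back
from pure classes. As $\bar H(\cS)=0$, this proves \eqref{eq:sign}.

On $\bar H$, the map $\theta\,\pr_1^*$ is the composite of $\eta$ with
the isomorphism $\phi^*:\bar H(V)\to\bar H(\cC)$. So the second
identity of \eqref{eq:sign} gives 1. The first, together with
\eqref{eq:span}, gives 2.
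\end{proof}

We next cut $V'$ down to dimension $a$. At the same time we make the
action free, by the method of Godeaux and Serre \cite[\S20]{Serre}.

\begin{lemma}\label{lemma:free}
Let $R$ be a polarizable Hodge structure. There are a smooth projective
variety $T$ of dimension $a$ with a free action of $\Gamma$, a sub
Hodge structure $\Hv\subseteq H^a(T)$, and algebraic maps
$\xi:H^a(T)\to H^a(V)$ and $\zeta:H^a(V^g)\to H^a(T)$, for some $g$,
such that
\begin{enumerate}
\item[1.] $H^a(V)=\xi H^a(T)+N^1H^a(V)$;
\item[2.] $H^a(T)_\psi\subseteq\Hv+\zeta(\Pi)+N^1H^a(T)$ for every
character $\psi\ne\chi$;
\item[3.] $\F^p(\Hv\otimes R)\subseteq\Hv\otimes\F^pR$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V',\iota,g,\theta$ from Lemma~\ref{lemma:jacobian}. Let
$\Gamma$ act on $V'$ through $\chi$, so that the elements with
$\chi=-1$ act as $\iota$. Let $\PP=\PP(\C[\Gamma]^{\oplus k})$ with
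$2k>a+1$. The action on $V'\times\PP$ is free outside a subset of
codimension at least $2k$. So a general linear section $M$ of
$(V'\times\PP)/\Gamma$ of dimension $a+1$ is smooth, and its preimage
$\tilde M$ is \'etale over it. By Bertini's theorem and the weak
Lefschetz theorem, $H^a(\tilde M)=H^a(V'\times\PP)$.

Choose $T\subset\tilde M$ and $\Hv$ as in Lemma~\ref{lemma:generic}.
Then 3 holds. Let $r:T\to V'$ be the projection. The map $r^*$ is
injective on $H^a$, and
$$H^a(T)=\Hv+r^*H^a(V')+N^1H^a(T),$$
because multiples of the hyperplane class of $\PP$ lie in $N^1$. All
three terms are stable under $\Gamma$. The only characters in $H^a(V')$
are $1$ and $\chi$, and the first corresponds to $H^a(V')^\iota$. So 2
holds with $\zeta=r^*(1+\iota^*)\theta$.

Let $\xi$ be the transpose of $r^*\theta\,\pr_1^*$. Its image is the
orthogonal complement of $\ker(\theta\,\pr_1^*)$, so it contains
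$(N^1H^a(V))^\perp$. Now $N^1H^a(V)$ is the orthogonal sum of the
nonprimitive part of $H^a(V)$ and a sub Hodge structure of the
primitive part. By the Hodge--Riemann relations, the intersection form
is nondegenerate on it. This gives 1.
\end{proof}

\section{Main theorem}

\begin{thm}\label{thm:main}
Let $n\ge0$ and $0\le c\le\infty$. The following are equivalent.
\begin{enumerate}
\item[1.] $\GHC_c$ holds for all smooth projective varieties of
dimension at most $n-4$.
\item[2.] If $X\le_K Y$ have dimension at most $n$ and $i-2p\le c$,
then $$\operatorname{rank}D^{i,p}(X)\le\operatorname{rank}D^{i,p}(Y).$$
\item[3.] If $X\le_K Y$ have dimension at most $n$ and $\GHC_c$ holds
for $Y$, then it holds for $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:summand} shows that 1 implies 2, and clearly 2 implies
3. Assume 3. We prove $\GHC_c$ in dimension $d\le n-4$ by induction on
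$d$. So let $d\ge1$, and assume it in all smaller dimensions. By
Lemma~\ref{lemma:lower}, it is enough to prove the case $m=1$ of the
following statement.
\begin{quote}
$(*_m)$ For all smooth projective varieties $V_1,\dots,V_m$ and all
positive integers $a_1,\dots,a_m$ with sum $d$, the structure
$$H=H^{a_1}(V_1)\otimes\dots\otimes H^{a_m}(V_m)\subseteq
H^d(V_1\times\dots\times V_m)$$
is good.
\end{quote}
This is vacuous for $m>d$. We use descending induction, and assume
$(*_{m'})$ for all $m'>m$.

\emph{Suppose first that $\dim V_i=a_i$ for all $i$.} Put
$$V=V_1,\quad a=a_1,\quad V^*=V_2\times\dots\times V_m,\quad
R=H^{a_2}(V_2)\otimes\dots\otimes H^{a_m}(V_m).$$
When $m=1$, $V^*$ is a point and $R=\Q$. Since $\dim V^*<d$, the
structure $R$ is good. Apply Lemma~\ref{lemma:free} to $V$ and $R$, and
let $U=T\times V^*$. This has dimension $d$, and $\Gamma$ acts freely
on it through $T$.

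Every K\"unneth component of $H^d(T\times V_2\times\dots\times V_m)$
other than $H^a(T)\otimes R$ has a factor whose degree exceeds the
dimension, so it lies in $N^1$. Hence, for $\psi\ne\chi$,
$$H^d(U)_\psi\subseteq(\Hv\otimes R)+(\zeta(\Pi)\otimes R)+N^1H^d(U).$$
The first term is good, because
$\F^p(\Hv\otimes R)\subseteq\Hv\otimes\F^pR$ and $R$ is good. The
second is a sum of algebraic images of tensor products with more than
$m$ factors of positive degree, so it is good by the induction on $m$.
The third is good by Lemma~\ref{lemma:lower}, as are all the groups
$H^j(U)$ with $j\ne d$. Thus $H^*(U)_\psi$ is good for every
$\psi\ne\chi$.

Let $X\le_K Y$ be the inequality \eqref{eq:twist}. It has dimension
$d+4\le n$. By Lemma~\ref{lemma:fourfolds},
$$H^*(Y)=\bigoplus_{\psi\ne\chi}H^*(Y_0)_\psi\otimes H^*(U)_\psi,$$
and the spaces $H^*(Y_0)_\psi$ are spanned by algebraic classes. So
$H^*(Y)$ is a sum of algebraic images of good structures. That is,
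$\GHC_c$ holds for $Y$. By 3, it holds for $X$.

By Lemma~\ref{lemma:fourfolds} and Poincar\'e duality, there are
algebraic classes $x,x'\in H^4(X_0)_\chi$ with $x\cdot x'=1$. Let
$q:X_0\times U\to X$ be the quotient map. The algebraic map
$$H^{d+4}(X)\to H^d(U),\qquad
\beta\mapsto\pr_{U*}(x'\cup q^*\beta)$$
sends $q_*(x\times\alpha)$ to $4\alpha$ for $\alpha\in H^d(U)_\chi$.
Therefore $H^d(U)_\chi$ is good as well, and so all of $H^d(U)$ is
good. Finally,
$$H=H^a(V)\otimes R\subseteq(\xi H^a(T)\otimes R)+N^1H^d(V\times V^*),$$
so $H$ is good.

\emph{Now let the dimensions be arbitrary.} Put
$U=V_1\times\dots\times V_m$. If $\dim V_i<a_i$ for some $i$, then
$H\subseteq N^1H^d(U)$, and we are done. So assume that
$\dim V_i\ge a_i$ for all $i$. Let $\alpha\in\F^pH$, with $p\ge1$ and
$d-2p\le c$. By the case already treated, $\alpha$ restricts into
$N^1$ on every product $Z$ of smooth linear sections $Z_i\subseteq V_i$
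of dimensions $a_i$. Lemma~\ref{lemma:spread} gives
$\beta\in N^1H^d(U)$ with $\beta|_Z=\alpha|_Z$ for general $Z$.
Restriction to $Z$ respects the K\"unneth decomposition and is
injective on $H$. So $\alpha$ is the component of $\beta$ in $H$.

The projection $H^d(U)\to H$ is algebraic. To see this, use on $V_i$
the projector $\pi^{a_i}$ if $2a_i<d$, and $1-\sum_{2j<d}\pi^j$
otherwise. These are algebraic by Lemma~\ref{lemma:lower}. The second
case occurs for at most one $i$, unless $m=2$ and $a_1=a_2=d/2$. Either
way, their product cuts out exactly $H$ in degree $d$. Hence
$\alpha\in N^1H^d(U)$. Since $N^1H^d(U)$ is good, we conclude that
$\F^pH\subseteq N^pH^d(U)$. This proves $(*_m)$.
\end{proof}

\begin{cor}\label{cor:low}
Let $X\le_K Y$ have dimension $n$. Then $\GHC(H^i(Y),p)$ implies
$\GHC(H^i(X),p)$ if $n\le6$, or if $p\le2$, or if $i=2p$ and $n\le7$.
When $n\le6$, the integral Hodge conjecture for $Y$ implies it for $X$.
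\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:summand}. The group $D^{i-4,p-2}(W)$ vanishes
for $p\le2$. GHC and the integral Hodge conjecture hold in dimension at
most two, and the Hodge conjecture holds in dimension at most three.
\end{proof}

These bounds on the dimension cannot be raised in the rational case
without proving new cases of the conjectures themselves.

\begin{cor}
GHC descends along all $K$-inequalities of dimension at most seven if
and only if it holds for all threefolds. The Hodge conjecture descends
along all $K$-inequalities of dimension at most eight if and only if it
holds for all fourfolds. Either conjecture descends in all dimensions
if and only if it is true.
\end{cor}

\begin{proof}
Take $c=\infty$ and $c=0$ in Theorem~\ref{thm:main}.
\end{proof}

With integer coefficients counterexamples are available, and so descent
actually fails. This should be compared with
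Theorem~\ref{thm:integral}.

\begin{thm}
Let $\Lambda=\Z[1/2]$. There is an inequality $X\le_K Y$ of dimension
ten such that $H^{2p}(Y,\Lambda)$ is spanned by algebraic classes for
every $p$, while $D^{10,5}(X)\otimes\Lambda\ne0$.
\end{thm}

\begin{proof}
Let $V=\{f=0\}\subset\PP^4$ be a very general hypersurface of degree
$250$. By a theorem of Koll\'ar (see \cite{SV}), every curve on $V$ has
degree divisible by $5$. So the generator of $H^4(V,\Z)$ is a Hodge
class which is not algebraic over $\Lambda$.

Let $Q\to\PP^4$ be the smooth conic bundle $y_1y_2=fz^2$, in the bundle
of lines of $\mO(125)^{\oplus2}\oplus\mO$. Let $\iota$ exchange $y_1$
and $y_2$. The quotient $Q/\iota$ is the $\PP^1$-bundle with
coordinates $[y_1+y_2:z]$, so $H^*(Q,\Lambda)^\iota$ is spanned by
algebraic classes. The divisors $D_k=\{f=y_k=0\}$ are
$\PP^1$-bundles over $V$, exchanged by $\iota$. Each has degree $-1$ on
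its own fibres and degree $1$ on the fibres of the other. Thus
$D_1-D_2$ defines an algebraic map $\mu$ from $H^4(V,\Lambda)$ to the
anti-invariant part of $H^6(Q,\Lambda)$, with ${}^t\mu\,\mu=-4$.

Let $\Gamma$ act on $Q$ through $\chi$, and on an elliptic curve $E$ by
the translations of order at most two. Take $U=Q\times E$ in
\eqref{eq:twist}. Since $\Gamma$ acts trivially on $H^*(E)$ and
$H^*(Y_0)_\chi=0$,
$$H^*(Y,\Lambda)=H^*(Y_0,\Lambda)^\Gamma\otimes
H^*(Q,\Lambda)^\iota\otimes H^*(E,\Lambda).$$
The even part of this is algebraic. By Poincar\'e duality over
$\Lambda$, there are $x,x'\in H^4(X_0,\Lambda)_\chi$ with
$x\cdot x'=1$. So the algebraic map
$\alpha\mapsto x\otimes\mu(\alpha)\otimes1$ from $H^4(V,\Lambda)$ to
$H^{10}(X,\Lambda)$ has an algebraic left inverse over $\Lambda$. It
sends the generator to a Hodge class which is not algebraic.
\end{proof}

\begin{rmk}
The varieties \eqref{eq:twist} are uniruled. So the implication
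$3\Rightarrow1$ of Theorem~\ref{thm:main} says nothing about the
special case in which $K_X$ is nef. We have also not determined the
first dimension in which the integral Hodge conjecture fails to
descend. By Corollary~\ref{cor:low}, it is at least seven.
\end{rmk}

\begin{appendix}
\section{Cohomology of linear sections}

We prove two facts used above. Both rest on standard arguments: the
first on spreading out as in \cite{BS}, and the second on the residue
calculus of Griffiths \cite{Griffiths}.

\begin{lemma}\label{lemma:spread}
Let $V_1,\dots,V_m$ be smooth subvarieties of projective spaces, let
$U=\prod V_i$, and let $1\le a_i\le\dim V_i$. Suppose that
$\alpha\in H^j(U)$ restricts into $N^1H^j(Z)$ for every product
$Z=\prod Z_i$ of smooth linear sections $Z_i\subseteq V_i$ of
dimensions $a_i$. Then there is $\beta\in N^1H^j(U)$ with
$\beta|_Z=\alpha|_Z$ for general $Z$.
\end{lemma}

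\begin{proof}
Let $\cS$ be the product of projective spaces parametrizing the tuples
of hyperplanes, and let $\cZ\subseteq U\times\cS$ be the universal
family. The projection $q:\cZ\to U$ is a fibre product of projective
bundles, so $\cZ$ is smooth and projective.

On each smooth fibre $Z_s$, the class $\alpha$ vanishes off some
divisor. The relative Hilbert scheme has countably many components, and
algebraic families are generically topologically locally trivial. So,
after a generically finite base change, these divisors can be chosen in
a family. Its image is a divisor $D\subset\cZ$ such that $\alpha$
vanishes on $Z_s-D$ for general $s$. Let $\tilde D\to D$ be a
resolution. By \cite[8.2.8]{Deligne3}, $\alpha|_{Z_s}$ is the Gysin
image of a class in $H^{j-2}(\tilde D_s)$. Monodromy is semisimple
\cite[4.2.6]{Deligne2} and $\alpha|_{Z_s}$ is invariant, so this class
can be taken invariant. It then extends to $\tilde D$ by
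\cite[4.1.1]{Deligne2}. Its Gysin image is a class
$\beta'\in N^1H^j(\cZ)$ with $\beta'|_{Z_s}=\alpha|_{Z_s}$.

Write $\beta'=q^*\beta+\beta''$, with $\beta''$ in the ideal generated
by the hyperplane classes of $\cS$. Then $\beta''$ lies in $N^1$ and
vanishes on $Z_s$. So $\beta|_{Z_s}=\alpha|_{Z_s}$ and
$q^*\beta\in N^1$. Since $q^*$ has an algebraic left inverse,
$\beta\in N^1H^j(U)$.
\end{proof}

\begin{lemma}\label{lemma:generic}
Let $\pi:\tilde M\to M$ be a finite \'etale cover of smooth projective
varieties of dimension $a+1\ge2$, and let $R$ be a polarizable Hodge
structure. There is a smooth ample divisor in $M$, with preimage $T$,
such that $\Hv=\ker[H^a(T)\to H^{a+2}(\tilde M)]$ satisfies
$$H^a(T)=H^a(\tilde M)\oplus\Hv\qquad\text{and}\qquad
\F^p(\Hv\otimes R)\subseteq\Hv\otimes\F^pR\ \text{ for all }p.$$
\end{lemma}

\begin{proof}
The first statement follows from the hard Lefschetz theorem, which also
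shows that the intersection form is nondegenerate on $\Hv$. Let $L$ be
a high power of a very ample bundle on $M$. By Castelnuovo--Mumford
regularity applied to $\pi_*K_{\tilde M}$, the maps
\begin{equation}\label{eq:mult}
H^0(K_{\tilde M}\otimes\pi^*L)\otimes H^0(M,L)^{\otimes(k-1)}\to
H^0(K_{\tilde M}\otimes\pi^*L^k)
\end{equation}
are onto for all $k\ge1$. Let $\Omega\subset H^0(M,L)$ be a small ball
of sections $s$ with smooth zero locus, and let $T_s\subset\tilde M$ be
the preimage of this locus. We identify the spaces $\Hv$ for
$s\in\Omega$ by parallel transport.

We claim that the subspaces $F^a_s\Hv$, for $s\in\Omega$, span
$\Hv\otimes\C$. The residue map from $H^{a+1}(\tilde M-T_s)$ has image
$\Hv$. Since $\tilde M-T_s$ is affine, this cohomology group is spanned
by forms $\omega/s^k$ with $\omega\in H^0(K_{\tilde M}\otimes\pi^*L^k)$.
By \eqref{eq:mult}, it is spanned by forms
$\omega s_1\cdots s_{k-1}/s^k$ with
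$\omega\in H^0(K_{\tilde M}\otimes\pi^*L)$. Up to a constant, such a
form is the derivative of $\omega/s$ in the directions
$s_1,\dots,s_{k-1}$. The residue of $\omega/s$ lies in $F^a_s\Hv$, and
the claim follows.

For a rational subspace $K\subseteq\Hv\otimes R$, the condition
$K\subseteq F^p_s(\Hv\otimes R)$ is analytic in $s$. There are
countably many pairs $(K,p)$. So we can choose $s_0\in\Omega$ such that
any of these conditions which holds at $s_0$ holds on all of $\Omega$.
Put $T=T_{s_0}$ and $K=\F^p(\Hv\otimes R)$. Pairing with an element of
$F^a_s\Hv$ kills $F^1_s\Hv$, so it maps $F^p_s(\Hv\otimes R)$ into
$F^pR$. By the claim, pairing with any element of $\Hv$ maps $K$ into
$F^pR$. The span $R'$ of these images is the image of a morphism of
Hodge structures $\Hv^\vee\otimes K\to R$. Therefore
$R'\subseteq\F^pR$, and $K\subseteq\Hv\otimes R'$.
\end{proof}
\end{appendix}

\begin{thebibliography}{ZZ}

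\bibitem[A]{Arapura} D. Arapura, \emph{Motivation for Hodge cycles},
Adv. Math. 207 (2006); arXiv:math/0501348.

\bibitem[AK1]{AK} D. Arapura, S.-J. Kang, \emph{Coniveau and the
Grothendieck group of varieties}, Michigan Math. J. 54 (2006);
arXiv:math/0506210.

\bibitem[AK2]{AK2} D. Arapura, S.-J. Kang, \emph{Functoriality of the
coniveau filtration}, Canad. Math. Bull. 50 (2007).

\bibitem[B]{Bittner} F. Bittner, \emph{The universal Euler
characteristic for varieties of characteristic zero}, Compos. Math. 140
(2004).

\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on
correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[D1]{Deligne1} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et
crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math.
IH\'ES 35 (1968).

\bibitem[D2]{Deligne2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ.
Math. IH\'ES 40 (1971).

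\bibitem[D3]{Deligne3} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ.
Math. IH\'ES 44 (1974).

\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Germs of arcs on singular
algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem[F]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed.,
Springer, 1998.

\bibitem[GS]{GS} H. Gillet, C. Soul\'e, \emph{Descent, motives and
$K$-theory}, J. Reine Angew. Math. 478 (1996).

\bibitem[G]{Griffiths} P. Griffiths, \emph{On the periods of certain
rational integrals I, II}, Ann. of Math. 90 (1969).

\bibitem[H]{Hu} W. Hu, \emph{The generalized Hodge conjecture for
1-cycles and codimension two algebraic cycles}, arXiv:math/0511725.

\bibitem[K]{Kawamata} Y. Kawamata, \emph{Birational geometry and
derived categories}, arXiv:1710.07370.

\bibitem[M]{Manin} Yu. Manin, \emph{Correspondences, motifs and
monoidal transformations}, Mat. Sb. 77 (1968).

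\bibitem[SS]{SS} M. Satriano, E. Sundbo, \emph{$K$-equivalence and
integral cohomology}, arXiv:2601.22085.

\bibitem[S]{Serre} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium internacional de
topolog\'{\i}a algebraica, Mexico, 1958.

\bibitem[SV]{SV} C. Soul\'e, C. Voisin, \emph{Torsion cohomology
classes and algebraic cycles on complex projective manifolds}, Adv.
Math. 198 (2005).

\bibitem[T]{Teh} J.-H. Teh, \emph{Motivic integration and projective
bundle theorem in morphic cohomology}, arXiv:math/0610672.

\bibitem[W]{Wang} C.-L. Wang, \emph{On the topology of birational
minimal models}, J. Differential Geom. 50 (1998); arXiv:math/9804050.

\bibitem[ZZ]{ZZ} N. Zhang, S. Zhang, \emph{Counterexamples to the
inequality part of the DK conjecture in every dimension at least
three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
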